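\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\comb}{\operatorname{comb}}
\newcommand{\ch}{\operatorname{ch}}

\title{Homotopic Fr\'echet Distance on a Convex Polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We introduce a way to search the space of all leashes on a surface without listing them. A finite automaton shortens a leash while reading it, and the product of two such automata finds the motions between shortened leashes. On a convex surface the automaton has polynomial size.

The result is a fully polynomial-time approximation scheme for the homotopic Fr\'echet distance between two polygonal curves $A$ and $B$ on a convex polyhedron $P$. The curves may cross themselves and each other, the first and last leashes are not prescribed, and $P$ may be arbitrarily thin. This settles, up to a factor $1+\eps$, a case left open by Chambers et al.\ in 2008. For a fixed polyhedron the runtime is $n^2(\log n+\eps^{-O(1)})$ up to a constant factor, where $n$ is the total complexity of the curves. We also obtain an approximation scheme that is nearly quadratic in $n$ on every terrain of bounded slope. The best published guarantee on curved surfaces was a logarithmic factor, for curves on the boundary of a disk.
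\end{abstract}

\section{Introduction}

Curves that are to be compared often lie on a surface: roads lie on a landscape, and feature lines lie on a scanned model. The Fr\'echet distance \cite{AG} compares two curves by sending a person along one and a dog along the other, neither moving backward, and asking how long their leash has to be. On a surface one expects the leash to stay on the ground and to move continuously. A hill between the walkers then matters even when both stay far from its top, because the leash has to be dragged over it. The resulting measure is the \emph{homotopic Fr\'echet distance}.

Exact algorithms for arbitrary curves are known in flat environments. Cook and Wenk \cite{CW} treat a simple polygon, and also a polygonal domain with a fixed initial leash. Chambers et al.\ \cite{CCELLT} optimize over all initial leashes in a polygonal domain. Both works rely on the fact that a homotopy class contains a single geodesic, which moves continuously with its endpoints. Positive curvature destroys this fact. Chambers et al.\ single out the convex polyhedron as an open case: every vertex is a small mountain, and geodesic leashes no longer suffice.

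Much less is known about curved surfaces. Har-Peled et al.\ \cite{HNSS} give an $O(\log n)$-approximation when both curves lie on the boundary of a triangulated disk. Chambers, de Mesmay, and Ophelders \cite{CMO} place the discrete version of that problem in NP, and Burton et al.\ \cite{BCK} study the boundary setting in a plane with spikes. The algorithm of Maheshwari and Yi \cite{MY} does work on a convex polyhedron, but it lets the leash jump from one shortest path to another. So does the recent subquadratic approximation for general metric spaces \cite{HO}.

We approximate the homotopic Fr\'echet distance of arbitrary polygonal curves on an arbitrary convex polyhedron within $1+\eps$, in time polynomial in the input size and $1/\eps$ (Theorem~\ref{thm:main}). We do not obtain an exact algorithm, and we have not tried to make the degree of the polynomial small.

A leash can be described by sample points, as in Birkhoff's method of broken geodesics \cite{Bir}, but the number of such descriptions is exponential in $1/\eps$. Two observations avoid this. The first is geometric. On a convex surface, a path that cannot be shortened inside a narrow tube is almost determined by its first step and its length, even if it is far from being a shortest path. There are therefore only polynomially many essentially different \emph{taut} leashes. The second observation is algorithmic. Moving between two taut leashes requires leashes that are not taut, and tightening two almost identical leashes can give very different results. However, if tightening is done by a finite automaton, then all pairs of results can be listed by a search in a product automaton.\footnote{Shortening a path one prefix at a time is used by Nabutovsky and Rotman \cite{NR}. Comparing normal forms with automata that read two words is the basic device of automatic groups \cite{ECH}.} Separate arguments for needle-like parts of the polyhedron and for long edges remove any dependence on aspect ratios. The automaton also works on terrains, where its size is exponential in $1/\eps$ (Theorem~\ref{thm:terrain}).

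\section{Preliminaries}\label{sec:prelim}

Let $P\subset\mathbb R^3$ be a convex polyhedron with nonempty interior, $k$ vertices, and surface $S$. Let $d$ be the shortest path distance on $S$, and let $|\gamma|$ be the length of a path $\gamma$. The curves $A,B:[0,1]\to S$ have $n$ edges in total, and each edge is a segment in a face of $P$. We use a real RAM with square roots. The letter $C$ denotes absolute constants, and $\eps$ is assumed to be below a small absolute constant.

A \emph{leash map} is a continuous map $h:[0,1]^2\to S$ with
\[
h(t,0)=A(\alpha(t)),\qquad h(t,1)=B(\beta(t)),
\]
where $\alpha$ and $\beta$ are continuous non-decreasing surjections of $[0,1]$. Its \emph{cost} is $\sup_t|h(t,\cdot)|$. The homotopic Fr\'echet distance $\delta_H(A,B)$ is the infimum of the costs of all leash maps. We write $\gamma\simeq_L\gamma'$ if $\gamma$ can be deformed into $\gamma'$, with fixed endpoints, through paths of length at most $L$.

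\subsection{Shortest Paths and Sections}

We use the following standard facts.
\begin{itemize}
\item A shortest path on $S$ has no vertex of $P$ in its interior and meets each face in at most one segment. It can be computed in $O(k^2\log k)$ time \cite{MMP}.
\item The cut locus of a point $p$ is a finite polygonal tree whose leaves are vertices of $P$. Off this tree, the shortest path from $p$ is unique and varies continuously. An interior point of a tree edge is reached by two shortest paths, one from each side \cite{AAOS}.
\item $S$ has nonnegative curvature in the sense of Alexandrov \cite[Chapter~10]{BBI}. Thus a ball of radius $r$ has area at most $\pi r^2$. Also, for four distinct points $q,p,z,z'$, the angles at $q$ in the planar triangles with the same side lengths as $pqz$, $pqz'$, and $zqz'$ add up to at most $2\pi$.
\end{itemize}
The last fact says that nearly shortest paths cannot branch.

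\begin{lemma}\label{lem:branch}
Let $a=d(p,q)>0$. Suppose that both $y=z$ and $y=z'$ satisfy $d(q,y)\le b$ and $d(p,y)\ge a+d(q,y)-\nu$. Then
\[
d(z,z')\le|d(q,z)-d(q,z')|+C\sqrt{\nu\,(b+b^2/a)}.
\]
\end{lemma}

\begin{proof}
Put $t_y=d(q,y)$, and let $\pi-\theta_y$ be the angle at $q$ in the planar triangle for $pqy$. The law of cosines gives $at_y(1-\cos\theta_y)\le\nu(a+t_y)$, so $t_y\theta_y\le C\sqrt{\nu(b+b^2/a)}$. The angle at $q$ in the planar triangle for $zqz'$ is at most $\theta_z+\theta_{z'}$. Hence $d(z,z')\le|t_z-t_{z'}|+\min(t_z,t_{z'})(\theta_z+\theta_{z'})$.
\end{proof}

Choose the $x$-axis through two vertices at maximum Euclidean distance $D$. These are the \emph{poles}, at levels $x=0$ and $x=D$. The \emph{section} $K_x$ is the intersection of $P$ with the plane at level $x$. Its perimeter $c(x)$ is concave in $x$, vanishes at the poles, and is at most $\pi D$.

Fix an interior point $o^*$ of a section of largest perimeter. Let $z(x)$ be the point at level $x$ on the two segments that join $o^*$ to the poles. A point of $S$ other than a pole has a polar angle about $z(x)$, which we measure in full turns. A \emph{meridian} is the set of points with a given angle. Along a meridian, the distance from $z(x)$ is concave on each side of the level of $o^*$. Moreover, $K_x$ contains both $z(x)$ and a point of the axis. Therefore, if $c\le m$ on $[x,x']$, then
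\begin{equation}\label{eq:meridian}
\text{every meridian has length at most }x'-x+Cm\text{ between these levels.}
\end{equation}

\section{Taut Leash Properties}\label{sec:taut}

Fix a parameter $\kappa\in(0,1]$, to be chosen in Section~\ref{sec:algorithm}. A point $p$ is \emph{thick} if $c(x)\ge\kappa$ for some level $x$ with $|x-x(p)|\le20$. For a sufficiently large constant $C_0$, put
\[
\rho=\frac{\kappa^4\eps}{C_0k},\qquad \ell=\frac{\rho}{100},\qquad \tau=\rho^{10},\qquad \eta=\frac{\tau\rho}{20}.
\]

\begin{lemma}\label{lem:loop}
A polygonal loop of length at most $20\rho$, based at a thick point $p$, can be contracted through loops at $p$ of length at most $\eps$.
\end{lemma}

\begin{proof}
We first find a ball around $p$ of large area. Let $m(R)$ be the maximum of $c$ over the levels within $R$ of $x(p)$. Take the least $R\ge20$ with $m(R)\le R$, and write $m=m(R)$. Then $m\ge\kappa R/20$. These levels form an interval of length at least $\min(R,D)\ge m/\pi$. Since $c$ is concave, the part of $S$ at these levels has area at least $m^2/(2\pi)$. By \eqref{eq:meridian}, it lies in a ball $U$ of radius $CR$ around $p$. So $U$ has area at least $\kappa^2R^2/C$.

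Put $r=\eps/(10k)$. We claim that a simple loop through $p$ of length at most $20\rho$ has a side whose points are all within distance $r$ of $p$. Otherwise each side contains a point at distance exactly $r$ from $p$. Let $q$ be such a point, and let $y$ lie on the opposite side. A shortest path from $q$ to $y$ meets the loop, so $d(q,y)\ge r+d(p,y)-20\rho$. By Lemma~\ref{lem:branch}, two points $y,y'\in U$ on the same side satisfy
\[
d(y,y')\le|d(p,y)-d(p,y')|+\lambda,\qquad\text{where }\lambda=CR\sqrt{\rho/r}.
\]
Thus $U$ is covered by $O(R/\lambda)$ balls of radius $2\lambda$ and has area at most $CR^2\sqrt{\rho/r}$. This is a contradiction when $C_0$ is large.

Next we sweep the cut locus $T$ of $p$, in the manner of \cite{HNSS}. Let $y$ be an interior point of an edge of $T$ with $d(p,y)\le10\rho$. Its two shortest paths from $p$ form a simple loop. Slide $y$ along $T$ into the side given by the claim. At a branch point, split the loop into one loop per outgoing edge by growing spurs along the other shortest paths. At a leaf, the two paths coincide and the loop retracts. At any time there are at most $k$ loops, each of length at most $2r$.

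Finally, take the given loop, perturbed to cross $T$ finitely often and only inside edges. Traverse it while replacing the traversed prefix by a shortest path from $p$. This is continuous except at the crossings. At a crossing, exchange the two shortest paths by the contraction just described. All lengths are at most $2kr+60\rho\le\eps$.
\end{proof}

\begin{corollary}\label{cor:exchange}
Let $\gamma=\gamma_1\cdots\gamma_m$ and $\gamma'=\gamma'_1\cdots\gamma'_m$ be polygonal paths through thick points with common endpoints. Suppose that all pieces have length at most $5\rho$, corresponding break points are within distance $5\rho$, and $|\gamma'_1\cdots\gamma'_i|\le|\gamma_1\cdots\gamma_i|+\eps$ for all $i$. Then $\gamma\simeq_{|\gamma|+3\eps}\gamma'$.
\end{corollary}

\begin{proof}
Let $\sigma_i$ be a shortest path between the $i$th break points. Pass through the paths $\gamma'_1\cdots\gamma'_i\,\sigma_i\,\gamma_{i+1}\cdots\gamma_m$ for $i=0,\dots,m$. Two consecutive ones differ by a loop to which Lemma~\ref{lem:loop} applies.
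\end{proof}

The next lemma is a polyhedral form of the concavity used by Cheeger and Gromoll \cite{CG}.

\begin{lemma}\label{lem:concave}
Let $\Gamma$ and $\Gamma'$ be shortest paths, parametrized by arc length. The function $u\mapsto d(\Gamma'(u),\Gamma)$ is concave on every interval on which it is positive and is attained at interior points of $\Gamma$.
\end{lemma}

\begin{proof}
Fix $u$ inside the interval. A shortest connection from $\Gamma'(u)$ to $\Gamma$ contains no vertex and meets $\Gamma$ at a right angle. Unfold a neighborhood of this connection. Near $u$, the function is at most the planar distance from $\Gamma'$ to the line of $\Gamma$. This bound is affine and is attained at $u$. A continuous function with such a bound at every point is concave.
\end{proof}

A path $\gamma$ is \emph{taut} if every path with the same endpoints, and within Fr\'echet distance $\rho$ of $\gamma$ in the metric $d$, has length at least $|\gamma|-\tau$. Subpaths of a taut path are taut. In particular, a subpath of length at most $\rho/2$ is at most $\tau$ longer than a shortest path.

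\begin{theorem}\label{thm:rigid}
Let $\gamma$ and $\gamma'$ be taut paths from the same point, parametrized by arc length. Suppose that their lengths are at most $2$ and differ by at most $\tau$, and that $d(\gamma(\ell),\gamma'(\ell))\le\tau$. Then $d(\gamma(t),\gamma'(t))\le\rho$ wherever both points are defined.
\end{theorem}

\begin{proof}
We may assume that both lengths exceed $10\ell$. Put
\[
g(t)=d(\gamma(t),\gamma'(t)),\qquad f(t)=d\bigl(\gamma'(t),\gamma[t-\ell,t+\ell]\bigr),
\]
so that $f\le g$. Let $T\le|\gamma|-6\ell$ be maximal such that $g\le\ell/10$ on $[\ell,T]$. We will show that $g(T)<\ell/10$. Then $T=|\gamma|-6\ell$, and the theorem follows because $g$ is $2$-Lipschitz. Note that $g\le2\ell$ on all of $[0,T]$. This keeps every shortcut used below within Fr\'echet distance $\rho$ of the path it replaces.

\emph{Step 1: $g\le2f+\tau$ on $[\ell,T]$.} Let $\gamma(s)$ attain $f(t)$. Follow $\gamma$ up to $s$ and then cross to $\gamma'(t)$. Since $\gamma'$ is taut, $t\le s+f(t)+\tau$. Symmetrically, $s\le t+f(t)+\tau$. Now use $g(t)\le f(t)+|s-t|$.

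\emph{Step 2: if $t\in[\ell,T]$ and $g(t)\le\nu$, where $\tau\le\nu\le\ell$, then $g\le C\sqrt{\nu\ell}$ on $[t,t+5\ell]$.} Put $p=\gamma(t-\ell)$, $q=\gamma(t)$, $z=\gamma(t+u)$, and $z'=\gamma'(t+u)$, where $0\le u\le5\ell$. Since $\gamma$ is taut, $d(p,z)\ge\ell+u-\tau$. We also have $d(p,z')\ge\ell+u-\tau$. Otherwise $\gamma[0,t-\ell]$, followed by a shortest path to $z'$, would contradict the tautness of $\gamma'$. Both $d(q,z)$ and $d(q,z')$ are within $2\nu$ of $u$, so Lemma~\ref{lem:branch} applies.

\emph{Step 3: $f$ is nearly concave where it is not small.} Let $4\ell\le t\le T-\ell$, and let $\Gamma$ be a shortest path from $\gamma(t-3\ell)$ to $\gamma(t+3\ell)$. Put $p=\gamma(t-4\ell)$. Since $d(p,\gamma(t+3\ell))\ge7\ell-\tau$, the point at distance $u$ along $\Gamma$ is at distance at least $\ell+u-\tau$ from $p$. By Lemma~\ref{lem:branch}, it is within $\zeta=C\sqrt{\tau\ell}$ of $\gamma(t-3\ell+u)$. Define $\Gamma'$ in the same way from $\gamma'$, and shift both parametrizations to start at $t-3\ell$.

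For $u\in[t-\ell,t+\ell]$, the point $\Gamma'(u)$ is within $\ell/10+2\zeta$ of $\Gamma(u)$. Its nearest points on $\Gamma$ therefore have parameters within $\ell/4$ of $u$. They are interior points, and $d(\Gamma'(u),\Gamma)$ differs from $f(u)$ by at most $2\zeta$. If $f>2\zeta$ on $[t-\ell,t+\ell]$, then Lemma~\ref{lem:concave} gives
\begin{equation}\label{eq:second}
f(t+\ell)-f(t)\le f(t)-f(t-\ell)+8\zeta.
\end{equation}

\emph{Step 4.} Let $t_0$ be the last time in $[\ell,T]$ with $f(t_0)\le2\zeta$. It exists because $f(\ell)\le\tau$. By Steps 1 and 2, we have $g\le\zeta'=C\sqrt{\zeta\ell}$ on $[t_0,t_0+5\ell]$. Suppose that $T$ lies beyond this interval, and consider the times $T,T-\ell,T-2\ell,\dots$. Two consecutive ones lie in $[t_0+3\ell,t_0+5\ell]$, and \eqref{eq:second} holds from the later of the two onward. There are at most $2/\ell$ such times, so $f(T)\le C\zeta'/\ell^2$. In either case, Step 1 gives
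\[
g(T)\le C\tau^{1/4}\rho^{-5/4}=C\rho^{5/4}<\ell/10. \qedhere
\]
\end{proof}

\section{Combing Automata}\label{sec:comb}

This section maps the exponentially many discretized leashes to polynomially many taut ones, in such a way that the images of all pairs of nearby leashes can be listed.

Fix a length bound $L\in[1,1.1]$, and put $N=\lceil4/\rho\rceil$. Fix a set of \emph{net points} such that every point of $S$ is within $\eta$ of one of them. The vertices, together with a grid in every face and on every edge, give such a set with $O(k/\eta^2)$ points in any ball of radius $3$. We generate net points only where they are needed.

A \emph{chain} is a sequence $X=(p_0,\dots,p_N)$ in which $p_1,\dots,p_{N-1}$ are net points and $d(p_{i-1},p_i)\le L/N+5\eta$ for all $i$. We regard it as the concatenation of $N$ shortest paths, its \emph{links}. Its length is at most $L+\eps$. Two chains are \emph{neighbors} if their corresponding points are within $3\eta$ of each other. For a path $\gamma$ of length at most $L$, the chain $\ch(\gamma)$ is obtained by cutting $\gamma$ into $N$ equally long pieces and rounding the interior break points to the net. A point is \emph{safe} if all points within distance $3$ of it are thick.

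\begin{theorem}\label{thm:comb}
One can assign a path $\comb(X)$ to every chain $X$ that starts at a safe point, so that the following hold. Here ``polynomial'' means polynomial in $k$ and $1/\rho$.
\begin{enumerate}
\item $X\simeq_{L+O(\eps)}\comb(X)$, and $\comb(X)$ can be computed in polynomial time.
\item For chains with given endpoints, $\comb$ takes polynomially many values.
\item Given the endpoints of $X$ and of $Y$, all pairs $(\comb(X),\comb(Y))$ for which $X$ and $Y$ are neighbors can be listed in polynomial time.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show how to \emph{tighten} a polygonal path $\gamma$ of length at most $2$ that starts at a safe point. Cut it into $m\le3/\rho$ pieces of length at most $\rho$, at points $z_0,\dots,z_m$. By dynamic programming, choose net points $y_1,\dots,y_{m-1}$ with $d(y_i,z_i)\le2\rho$ that minimize $\sum d(y_{i-1},y_i)$, where $y_0=z_0$ and $y_m=z_m$. If this saves at least $\tau/2$, replace $\gamma$ by the new path and repeat. There are at most $4/\tau$ replacements.

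The final path is taut, because a path violating the definition could be rounded to a sequence $y_i$ at an extra length of at most $2m\eta\le\tau/2$. Each replacement satisfies the hypotheses of Corollary~\ref{cor:exchange}. Indeed, the prefix ending at $y_i$ is optimal, so it is no longer than the rounded prefix of $\gamma$ followed by a step to $y_i$.

Now fix a safe starting point $a$. The \emph{signature} of a taut path $\gamma$ from $a$ consists of its endpoint, the integer $\lfloor|\gamma|/\tau\rfloor$, and a net point nearest to $\gamma(\ell)$. The last entry is omitted if $|\gamma|<\ell$. By Theorem~\ref{thm:rigid} and Corollary~\ref{cor:exchange}, taut paths $\gamma,\gamma'$ with the same signature satisfy $\gamma\simeq_{|\gamma|+3\eps}\gamma'$.

The automaton for $a$ has layers $0,\dots,N$. Layer $0$ holds the constant path. For each path $\sigma$ in layer $i-1$ and each possible next link $e$, tighten $\sigma e$. If layer $i$ already holds a path with the resulting signature, the transition leads to that path. Otherwise the tightened path is added to layer $i$. The last layer is built separately for each endpoint that is needed. For a given final endpoint there are polynomially many signatures in every layer. Let $\comb(X)$ be the state reached by reading the links of $X$. This proves (2).

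The state $\sigma_i$ reached after $i$ links is at most $i\tau$ longer than those links. Hence the path formed by $\sigma_i$ and the unread links has length at most $|X|+N\tau\le L+2\eps$. Tightening never increases this length. Each application of Corollary~\ref{cor:exchange} needs an extra $3\eps$ only while it is being carried out, so these terms do not add up. This proves (1).

For (3), run the automata for the two starting points side by side. A pair of states in layer $i-1$ leads to a pair in layer $i$ whenever the two transitions read links whose new endpoints are within $3\eta$. A state determines its own endpoint, so the walks in this layered graph correspond exactly to the pairs of neighboring chains. A graph search lists the reachable pairs in layer $N$.
\end{proof}

\begin{lemma}\label{lem:discrete}
Let $\gamma_t$, $0\le t\le1$, be a continuous family of paths of length at most $L$. There is a finite sequence of chains from $\ch(\gamma_0)$ to $\ch(\gamma_1)$ in which consecutive chains are neighbors. Their endpoints may be taken to be those of $\gamma_t$ at a non-decreasing sequence of times, each displaced by at most $\eta$.
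\end{lemma}

\begin{proof}
By uniform continuity, there are times $0=t_0<\dots<t_m=1$ such that any two paths in one interval $[t_j,t_{j+1}]$ are pointwise within $\eta$. Let $L_j(u)$ be the length of $\gamma_{t_j}[0,u]$, plus a tiny multiple of $u$ that makes it strictly increasing. During $[t_j,t_{j+1}]$, place $N+1$ markers at parameters that are equally spaced for $L_j$.

At time $t_{j+1}$, pause and slide the markers by keeping them equally spaced for $(1-\lambda)L_j+\lambda L_{j+1}$ as $\lambda$ grows from $0$ to $1$. The distance between consecutive markers is at most the increment of $L_{j+1}$. It is also at most the increment of $L_j$ plus $2\eta$. So it never exceeds $L/N+3\eta$. The markers move continuously. Sample their motion in steps of at most $\eta$ and round. The first and last chains obtained are neighbors of $\ch(\gamma_0)$ and $\ch(\gamma_1)$.
\end{proof}

\section{Homotopic Fr\'echet Algorithm}\label{sec:algorithm}

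We scale the input so that the leash length to be tested is $1$. The \emph{decision problem} is to accept if $\delta_H(A,B)\le1$, and to accept only if $\delta_H(A,B)\le1+O(\eps)$. Two difficulties remain. Parts of $S$ may not be thick, and the curves may be too long to be sampled.

\subsection{Thin Ends}\label{sec:thin}

We assume that $A$ and $B$ avoid the poles. This can be arranged by detours along a section very close to each pole, which change $\delta_H$ by $O(\eps)$ and multiply $n$ by $O(k)$.

For $a,b\in S$, let $w$ be a real number congruent modulo $1$ to the angle of $b$ minus the angle of $a$. The \emph{spiral} $\mu(a,b,w)$ follows the meridian of $a$ to the level of $b$, and then makes $w$ turns along the boundary of that section. It depends continuously on $(a,b,w)$. If $c\le m$ between the two levels, then \eqref{eq:meridian} gives
\begin{equation}\label{eq:spiral}
|\mu(a,b,w)|\le|x(a)-x(b)|+Cm(|w|+1).
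\end{equation}
The \emph{winding} of a path that avoids the poles is its total change of angle. A single edge winds by at most one turn. So, as long as a moving leash avoids the poles, its winding changes by at most $n$.

A spiral can change its winding by a \emph{pole move}. Consider the pole at level $0$. Grow a spur along the meridian of $a$ until it reaches the pole. Then rotate the part that returns from the pole, shortening the final arc, until it lies on the meridian of $b$. The result does not depend on $w$. Hence, if $c\le m$ at all levels involved,
\begin{equation}\label{eq:pole}
\mu(a,b,w)\simeq_{L'}\mu(a,b,w')\quad\text{for }L'=x(a)+x(b)+Cm(|w|+|w'|+1).
\end{equation}

For a sufficiently large constant $C_1$, put
\[
\kappa_0=\eps/n,\qquad W=\lceil C_1/\kappa_0\rceil,\qquad \kappa=\eps/W.
\]
Suppose first that $c\le10\kappa_0$ everywhere. Then $\delta_H(A,B)$ is at least the ordinary Fr\'echet distance of the one-dimensional curves $x\circ A$ and $x\circ B$. By \eqref{eq:spiral}, spirals with $|w|\le n+1$ achieve this value up to $O(\eps)$. The algorithm of \cite{AG} then solves the decision problem. From now on we assume that $\max c>10\kappa_0$.

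We describe the end of $P$ at level $0$; the other end is symmetric. Let $x_1<x_0$ be the lowest levels with $c(x_1)=\kappa$ and $c(x_0)=\kappa_0$. If $x_1\ge10$, we call the part of $S$ with $x\le x_1$ a \emph{thin end}. Concavity then gives
\[
c\le2\kappa\text{ on }[0,x_1+5],\qquad c\le2\kappa_0\text{ on }[0,x_0+5],\qquad x(o^*)\ge10x_0.
\]
Every point outside the interiors of the thin ends is safe. By a slight change of $\kappa$, we may assume that no vertex of $A$ is on the boundary of a thin end.

Place \emph{grid points} along $A$ and $B$ at spacing at most $\eta$. Include all their vertices and all points at which $A$ enters or leaves a thin end. Most grid points will never be generated.

\begin{lemma}\label{lem:normal}
If $\delta_H(A,B)\le1$, then there is a leash map of cost at most $L=1+O(\eps)$ with the following properties. The walkers move one at a time from grid point to grid point. While the person is in a thin end, the leash is a spiral with $|w|\le W$, apart from pole moves and deformations made while the person rests on the boundary of that end. All of these are made at grid points, and pole moves are made only where $x(a)+x(b)\le L$.
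\end{lemma}

\begin{proof}
Take a leash map of cost at most $1+\eta$. Let each walker wait at the last grid point passed, and extend the leash along the curves to reach them. This gives the first property at cost $1+O(\eta)$.

Fix a thin end. We first bound the winding when the person is at level $x_0$. The leash then lies between levels $x_0-2$ and $x_0+2$. Project it to a plane by $p\mapsto p-z(x(p))$, which is $2$-Lipschitz there. The polyhedron contains the cones from the pole and from $o^*$ over $K_{x_0}$. So the projected leash avoids the interior of $\frac12(K_{x_0}-z(x_0))$, a convex set of perimeter $\kappa_0/2$ around the origin. Nearest point projection onto this set does not increase length, and it changes the winding by at most one. The winding is therefore $O(1/\kappa_0)$.

Let $I$ be a maximal time interval in which the person is at a level at most $x_0$. Call a time in $I$ \emph{free} if the leash contains the pole, or if it is the first or last time of the whole motion. Between the first and last free times of $I$, if they are distinct, replace the leashes by spirals with $|w|\le n+1$. By \eqref{eq:spiral}, their lengths are at most $1+O(\eps)$. Each remaining part of $I$ avoids the pole and has an end at which the person is at level $x_0$. Its leashes thus have winding at most $W$ in absolute value. Whenever the person is in the thin end during such a part, replace the leash by the spiral with the same winding. Its length is at most $1+O(\kappa W)=1+O(\eps)$.

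It remains to join the pieces. Where the original leash contains the pole, we have $x(a)+x(b)\le1+O(\eta)$, and there are spirals on both sides in time. Join them by a pole move \eqref{eq:pole} at the nearest grid position.

Where the person is at level $x_1$, we must deform a leash $\gamma$ into the spiral with the same winding $w$, where $|w|\le W$. Let $s(u)$ be the winding of $\gamma[0,u]$. Keep the levels fixed and clamp $s(u)$ to $[-M,M]$, letting $M$ decrease continuously to $W$. The clamped parts run along meridians. Between levels $x_1-2$ and $x_1+2$, a meridian has slope $O(\kappa)$ by concavity. So the length grows by a factor of at most $1+O(\kappa)$. Now every prefix has winding at most $W$ in absolute value. As $u$ increases, replace the prefix up to $u$ by the spiral with the same endpoints and winding. By \eqref{eq:spiral}, this adds $O(\kappa W)$ to the length.
\end{proof}

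We use this value of $L$ in Section~\ref{sec:comb}.

\subsection{Crossing One Cell}\label{sec:cell}

A \emph{cell} is a pair of edges $e\in A$ and $e'\in B$. Its \emph{landmarks} are the vertices of $P$, the endpoints of $e$ and $e'$, and the at most two points at which $e$ enters or leaves a thin end. A grid point of $e$ is \emph{active} for the cell if it is within Euclidean distance $10$ of a landmark. For grid points of $e'$ we use distance $13$. A cell has $O(k/\eta)$ active points. If the person is at an active point and the dog is at a grid point of $e'$ within distance $L$, then the dog's point is also active.

A \emph{gap} is a part $aa'$ of $e$, outside the thin ends, between consecutive active points that are not consecutive grid points. It is at distance more than $9$ from all landmarks. In particular, the dog cannot enter or leave $e'$ while the person is in a gap.

Draw a gap as a segment in the plane, and let $Q$ be the convex set of points within distance $3$ of that segment. No vertex of $P$ is nearby, so unfolding gives a local isometry $Q\to S$. It need not be injective. Every path of length at most $3$ that starts in the gap lifts uniquely to $Q$, and so does every continuous family of such paths. We call a leash \emph{straight} if its lift is a segment. Linear interpolation in $Q$ straightens a leash without increasing its length.

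Let $\sigma$ be a leash from $a$ to $b\in e'$, and let $b'$ be a point of $e'$ at or after $b$. Lift $\sigma$, and continue from its end along the line to which $e'$ lifts, for the distance from $b$ to $b'$. Suppose that the point reached is within $L$ of $a'$. The segment from $a'$ to it maps to a straight leash from $a'$ to $b'$, which we call the \emph{transport} of $\sigma$.

\begin{lemma}\label{lem:gap}
A leash $\sigma$ of length at most $2$ can be moved to its transport, with both walkers moving forward, at cost at most $\max(|\sigma|,L)$. Conversely, a motion of cost at most $L$ across a gap, followed by straightening, ends in the transport of its first leash. The transport depends only on the endpoint of the lift of $\sigma$, and it can be computed in polynomial time.
\end{lemma}

\begin{proof}
Straighten $\sigma$, and move both endpoints linearly in the plane. The length of the segment between them is a convex function of time. So the segment stays in $Q$ and is never too long. For the converse, lift the whole motion. The dog's track lifts to a straight segment, because $e'$ is a geodesic.

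For the runtime, trace the transport through the faces. A piece of it of length $\rho$ forms a loop with a shortest path between its endpoints. By Lemma~\ref{lem:loop}, this loop lifts to a closed curve in $Q$. So the piece is itself a shortest path, and the transport consists of $O(k/\rho)$ segments.
\end{proof}

\subsection{Homotopic Fr\'echet Decision Problem}

We build a directed graph. Its nodes are leashes between points $a\in A$ and $b\in B$ that are active for a common cell, where points are identified by their parameters on the curves. If $a$ is not in the interior of a thin end, there is a node $(a,b,\sigma)$ for every value $\sigma$ of $\comb$ on chains from $a$ to $b$. If $a$ is in a thin end and $|x(a)-x(b)|\le L$, there is a node $(a,b,w)$ for every spiral with $|w|\le W$.

\medskip
\noindent\textbf{Decision Algorithm}
\begin{enumerate}
\item Let $a'$ be $a$ or the next grid point, and let $b'$ be $b$ or the next grid point. Add an arc from $(a,b,\comb(X))$ to $(a',b',\comb(Y))$ for all neighboring chains $X$ and $Y$ with these endpoints, using Theorem~\ref{thm:comb}.
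\item For each gap $aa'$ of a cell, each node $(a,b,\sigma)$ of that cell, and each active $b'$ for which $\sigma$ has a transport $\sigma'$, add an arc to $(a',b',\comb(\ch(\sigma')))$.
\item Within one cell and one thin end, add an arc from $(a,b,w)$ to $(a',b',w')$ if neither walker moves backward and $w'$ is obtained from $w$ by continuity.
\item Join $(a,b,w)$ and $(a,b,w')$ if $x(a)+x(b)\le L$, and symmetrically at the other pole.
\item If $a$ is on the boundary of a thin end and $\mu=\mu(a,b,w)$ has length at most $L$, join $(a,b,w)$ and $(a,b,\comb(\ch(\mu)))$ in both directions.
\item Accept if some node at $(A(1),B(1))$ is reachable from some node at $(A(0),B(0))$.
\end{enumerate}

\begin{theorem}\label{thm:decision}
The decision problem on a convex polyhedron can be solved in time polynomial in $n$, $k$, and $1/\eps$.
\end{theorem}

\begin{proof}
There are $O(n^2)$ cells, and $W$ and $1/\rho$ are polynomial in $n$, $k$, and $1/\eps$. The runtime follows from Theorem~\ref{thm:comb} and Lemma~\ref{lem:gap}.

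We show that every arc can be realized by a motion of cost $L+O(\eps)$. For an arc of step 1, deform $\comb(X)$ into $X$ and advance the walkers while extending the leash. Then pass to $Y$ by Corollary~\ref{cor:exchange}, and deform $Y$ into $\comb(Y)$. The corollary applies because corresponding prefixes differ in length by $O(N\eta)$. It also shows that $\gamma\simeq_{L+3\eps}\ch(\gamma)$ for a polygonal path $\gamma$ of length at most $L$ from a safe point. Together with Lemma~\ref{lem:gap}, this handles steps 2 and 5. For step 3, move both walkers linearly and use \eqref{eq:spiral}. For step 4, use \eqref{eq:pole}. Concatenating these motions shows that acceptance implies $\delta_H(A,B)\le1+O(\eps)$.

Conversely, suppose that $\delta_H(A,B)\le1$, and take the leash map of Lemma~\ref{lem:normal}. At both ends of every gap that it crosses, pause to straighten the leash and then restore it. Cut the motion at these straight leashes, and at the spirals with which the person enters or leaves a thin end. There are three kinds of parts.

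In a thin end, both walkers are at active points whenever the motion changes cells or makes a pole move. Steps 3 and 4 follow this part, and step 5 joins it to the adjacent parts.

A part that crosses a gap starts with a straight leash $\gamma$ and ends with its transport $\gamma'$. The path $\comb(\ch(\gamma))$ is homotopic to $\gamma$ through paths of length less than $3$, so it has the same transport. Step 2 provides an arc from it to $\comb(\ch(\gamma'))$.

In any other part, both walkers visit only active grid points. Apply Lemma~\ref{lem:discrete}, moving each endpoint back to the last grid point passed. Step 1 provides an arc between the images under $\comb$ of every two consecutive chains. Hence the algorithm accepts.
\end{proof}

\subsection{Homotopic Fr\'echet Optimization Problem}

\begin{theorem}\label{thm:main}
Let $A$ and $B$ be polygonal curves on a convex polyhedron, all given with rational coordinates. A $(1+\eps)$-approximation of $\delta_H(A,B)$ can be computed deterministically in time polynomial in the input size and $1/\eps$.
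\end{theorem}

\begin{proof}
Compute the Euclidean Fr\'echet distance $F$ of $A$ and $B$ in $O(n^2\log n)$ time \cite{AG}. If $F=0$, then $\delta_H(A,B)=0$. Otherwise
\[
F\le\delta_H(A,B)\le U=|A|+|B|+d(A(0),B(0)).
\]
Search among the thresholds $(1+\eps)^jF$ between $F/2$ and $2U$. Binary search finds two consecutive thresholds such that the smaller is rejected and the larger is accepted. This determines $\delta_H(A,B)$ within a factor $1+O(\eps)$, and we rescale $\eps$ by a constant. The search calls Theorem~\ref{thm:decision} $O(\log\log(4U/F)+\log(1/\eps))$ times. Since $F$ is one of the critical values of \cite{AG}, the quantity $\log(U/F)$ is polynomial in the input size.
\end{proof}

\begin{corollary}
On a fixed convex polyhedron, a $(1+\eps)$-approximation of $\delta_H(A,B)$ can be computed in $O(n^2\log n)+n^2\eps^{-O(1)}$ time.\footnote{Curves inside a single face give the ordinary planar problem. By Bringmann's reduction \cite{Bri}, a strongly subquadratic approximation scheme would therefore yield an exponentially faster algorithm for CNF satisfiability.}
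\end{corollary}

\begin{proof}
Radial projection from an interior point is a bi-Lipschitz map from $S$ to a round sphere. On the sphere we can use shortest arcs as leashes, after an arbitrarily small perturbation that avoids antipodal pairs. Hence $\delta_H(A,B)=O(F)=O(1)$, with constants depending on $P$. So $O(\log(1/\eps))$ decisions suffice. After scaling, every point is thick for a constant $\kappa$, and Section~\ref{sec:thin} is not needed. Each cell then takes $\eps^{-O(1)}$ time.
\end{proof}

\section{Homotopic Fr\'echet Distance on a Terrain}

Consider the graph of a continuous piecewise linear function on $\mathbb R^2$, with convex faces and total complexity $k$. Let $s$ be its maximum slope, and put $\Lambda=\sqrt{1+s^2}$. Lifting a planar path to the terrain multiplies its length by at most $\Lambda$. Theorem~\ref{thm:rigid} fails here, because shortest paths branch at saddle vertices. Longer signatures take its place.

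\begin{theorem}\label{thm:terrain}
For arbitrary polygonal curves $A$ and $B$ on such a terrain, a $(1+\eps)$-approximation of $\delta_H(A,B)$ can be computed in
\[
O(n^2\log n)+2^{O(\Lambda\log(2\Lambda)/\eps)}\,n^2k^{O(1)}
\]
time.
\end{theorem}

\begin{proof}
Lifting straight leashes from the plane shows that $F\le\delta_H(A,B)\le\Lambda F$. So $O(\log(\Lambda/\eps))$ decisions suffice. Put $\rho=\eps/(100\Lambda)$, and define $\tau$ and $\eta$ as before. Lemma~\ref{lem:loop} now holds at every point: shrink the projection of the loop toward its base point. Corollary~\ref{cor:exchange} follows.

In Theorem~\ref{thm:comb}, omit the tightening. Let the signature of a path consist of its endpoint, the integer $\lfloor|\gamma|/\tau\rfloor$, and the cells of a planar grid of width $\rho/(4\Lambda)$ that contain the projections of $\gamma(\rho),\gamma(2\rho),\dots$. Corollary~\ref{cor:exchange} applies directly to paths with equal signatures. Each grid cell in this list leaves $O(\Lambda^2)$ choices for the next one. There are therefore $2^{O(\Lambda\log(2\Lambda)/\eps)}k^{O(1)}$ signatures.

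Shortest paths on the terrain are computed by \cite{MMP}. Section~\ref{sec:cell} uses only Lemma~\ref{lem:loop} and the fact that the surface is flat away from its vertices. There are no thin ends. The proof of Theorem~\ref{thm:decision} thus applies with steps 1, 2, and 6 alone.
\end{proof}

\section{Conclusion}

We have shown that a taut leash on a convex surface is nearly determined by its first step and its length. As a consequence, an automaton of polynomial size can tighten every leash, and a product of two such automata finds the motions between taut leashes. This gives a fully polynomial-time approximation scheme for the homotopic Fr\'echet distance between arbitrary curves on an arbitrary convex polyhedron. The same automata give an approximation scheme on terrains of bounded slope.

Several questions remain. We do not know whether the exact distance on a convex polyhedron can be computed in polynomial time. On terrains, it would be desirable to make the dependence on $1/\eps$ polynomial. Our methods also do not cover general polyhedral surfaces. There a leash can weave among many tall and narrow mountains in exponentially many ways, so an automaton would have to keep only those leashes that matter for the given curves.

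\end{document}
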